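# Hyperelliptic jacobians with Mathieu or linear Galois group: a proof from one element of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zarhin proved that the jacobian of $y^2=f(x)$ has endomorphism ring $\mathbf Z$ when the Galois group of $f$ is a Mathieu group or contains $\mathrm{PSL}_m(q)$ with $m\ge3$, apart from two excluded pairs $(m,q)$. We give a short proof that also covers those pairs. It replaces the theory of minimal projective representations by a trace computation for one element of odd order.

## 1. Introduction

Let $K$ be a field of characteristic zero and $f\in K[x]$ a separable polynomial of degree $n\ge5$, with set of roots $\Omega$. Let $X$ be the jacobian of $y^2=f(x)$, of dimension $g=\lfloor (n-1)/2\rfloor$. Write $\operatorname{End}(X)$ for its ring of endomorphisms over $\overline K$.

**Theorem.** *Suppose that $\operatorname{Gal}(f)\subset\operatorname{Sym}(\Omega)$ contains one of the following permutation groups $G$:*

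- **(M)** *the Mathieu group $M_n$, where $n\in\{11,12,22,23,24\}$;*
- **(L)** *$\mathrm{PSL}_m(q)$ acting on $\Omega=\mathbf P^{m-1}(\mathbf F_q)$, where $m\ge3$ and $q$ is any prime power.*

*Then $\operatorname{End}(X)=\mathbf Z$.*

### Previous results

This statement contains all three main theorems of Zarhin's paper [Z4] (Theorems 2.1, 2.3 and 2.5), where $(m,q)=(4,2)$ and $(3,4)$ are excluded. I know two earlier methods, both due to Zarhin.

The first shows that $X[2]$ is a *very simple* Galois module. It treats symmetric and alternating groups [Z1], $M_{11}$ and $M_{12}$ [Z2], and case (L) for odd $q$ with $(m,q)\ne(4,3)$ [Z3]. It does not apply to the large Mathieu groups or to case (L) with $q$ even, where $X[2]$ is a reducible $G$-module.

The second method, that of [Z4], bounds the degrees of projective representations of all minimal covers of $G$. It uses:

- the theorems of Feit–Tits and Kleidman–Liebeck;
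- the degree bounds of Tiep–Zalesskii and the Atlas character tables;
- results of Klemm and Mortimer on permutation modules;
- Silverberg's theorem on fields of definition of endomorphisms;
- the classification of algebras with positive involution, and of endomorphism algebras of abelian surfaces.

Among later work, Goodman [G] restricts endomorphism algebras using Galois elements of large prime order. I know no earlier proof of the full result simpler than [Z4], but I am working from memory and could not search the literature.

### What is new

The new ingredient is Lemma 1. If $\operatorname{End}(X)\otimes\mathbf Q$ is central simple of degree $d$, then one permutation of the roots with a suitable cycle type and odd order $c$ forces
$$d\equiv\pm1\pmod c.$$
Together with $d\mid g$, this gives $d=1$ in every case. **None of the results in the list above is used**, nor is very simplicity or any lemma of [Z4]. The two excluded pairs need no separate treatment, though I claim no priority for them.

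The other steps adapt known ideas and are proved in full. Step 1 of Proposition 2 shortens Zarhin's treatment of the centre. The character count in §5.1 is the one used by Landazuri and Seitz [LS]. Section 5.2 directly proves the special cases we need of results of Klemm and Mortimer.

## 2. Standard facts

Put $E=\operatorname{End}(X)$ and $D=E\otimes\mathbf Q$. We use the following textbook facts. See [M1, §§1, 18, 19] for the first three and [M2, Ch. IIIa, §2] for the fourth.

**(F1)** $E$ is a free $\mathbf Z$-module of finite rank, $D$ is semisimple, and $\operatorname{Gal}(\overline K/K)$ acts on $E$ through a finite quotient.

**(F2)** The Tate module $T=T_2(X)\cong\mathbf Z_2^{2g}$ has a continuous Galois action, and $T/2T=X[2]$. The maps $E\to\operatorname{End}(T)$ and $E/2E\to\operatorname{End}(X[2])$ are injective and Galois equivariant, where Galois acts on the targets by conjugation.

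**(F3)** There is a unital embedding of $\mathbf R$-algebras $D\otimes\mathbf R\hookrightarrow \operatorname{Mat}_g(\mathbf C)$. This is the analytic representation, obtained by descending $X$ and its endomorphisms to a finitely generated field and embedding that field in $\mathbf C$.

**(F4)** View $\mathbf F_2^\Omega/\langle\mathbf 1\rangle$ as the space of subsets of $\Omega$ modulo complementation, and write $[S]$ for the class of $S$. As a Galois module, $X[2]$ is the subspace $V$ spanned by the classes $v_{ab}=[\{a,b\}]$ with $a\ne b$. Thus $V$ is obtained from $\mathbf F_2^\Omega$ by removing one trivial composition factor if $n$ is odd, and two if $n$ is even.

We also use the classical facts that the groups in (M) and (L) are simple, that the Mathieu groups are 3-transitive, and that $|M_{22}|=22\cdot21\cdot960$.

## 3. The trace lemma

**Lemma 1.** *Let $W$ be a finite-dimensional vector space over an algebraically closed field $F$ of characteristic zero. Let $c>1$, and let $\sigma\in\mathrm{GL}(W)$ satisfy*
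$$\sigma^c=1,\qquad \operatorname{tr}\sigma^i=-1\quad(0<i<c).$$
*Suppose that $\sigma$ normalizes a unital $\mathbf Q$-subalgebra $D\subset\operatorname{End}_F(W)$ that is central simple over $\mathbf Q$ of dimension $d^2$. Then $d\equiv\pm1\pmod c$.*

*Proof.* Since $D\otimes_{\mathbf Q}F\cong\operatorname{Mat}_d(F)$, we can write $W=A\otimes B$, with $\dim A=d$ and with $D\otimes F$ identified with $\operatorname{End}(A)\otimes1$.

Conjugation by $\sigma$ is an automorphism of this matrix algebra, so it agrees there with conjugation by some $\alpha\otimes 1$. The centralizer of the algebra is $1\otimes\operatorname{End}(B)$, so $\sigma=\alpha\otimes\beta$ for some $\beta$. Since $\sigma^c=1$, the operator $\alpha^c$ is scalar. After rescaling, we may assume $\alpha^c=1$ and $\beta^c=1$.

Embed the $c$-th cyclotomic subfield of $F$ in $\mathbf C$. For $0<i<c$, the traces of $\alpha^i$ and $\beta^i$ are algebraic integers with product $-1$. Hence
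$$|\operatorname{tr}\alpha^i|^2=\operatorname{tr}(\alpha^i)\operatorname{tr}(\alpha^{-i})$$
is a positive algebraic unit. It is also the trace of conjugation by $\sigma^i$ on $\operatorname{End}(A)=D\otimes F$. That trace is rational, because the conjugation preserves $D$. Therefore
$$|\operatorname{tr}\alpha^i|^2=1\qquad(0<i<c).$$

Let $a_1,\dots,a_c$ be the multiplicities of the $c$-th roots of unity as eigenvalues of $\alpha$. Then $\sum a_j=d$, and Parseval's identity gives
$$c\sum_j a_j^2=\sum_{i=0}^{c-1}|\operatorname{tr}\alpha^i|^2=d^2+c-1.$$
In particular $c\nmid d$. Write $d=uc+r$ with $0<r<c$, and put $b_j=a_j-u$. The $b_j$ are integers with sum $r$, so $\sum b_j^2\ge r$. Thus
$$c-1=c\sum_j a_j^2-d^2=c\sum_j b_j^2-r^2\ge r(c-r).$$
This says $(r-1)(c-1-r)\le0$, so $r=1$ or $r=c-1$. ∎

## 4. A criterion

**Proposition 2.** *Suppose that a subgroup $G\subset\operatorname{Gal}(f)$ satisfies the following conditions.*

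- **(a)** *$G$ has no proper subgroup of index at most $g$.*
- **(b)** *$\operatorname{End}_G(V)=\mathbf F_2$.*
- **(c)** *Some $\tau\in G$ consists of $e$ cycles of length $c>1$, where $ce=2g+1$, together with one fixed point if $n$ is even.*

*Then $D$ is central simple over $\mathbf Q$ of dimension $d^2$, where*
$$d\mid g,\qquad d\equiv\pm1\pmod c. \tag{1}$$
*If moreover $c>e$, then $E=\mathbf Z$.*

*Proof.* **Step 1: the centre of $D$ is $\mathbf Q$.** Choose a finite quotient of $\operatorname{Gal}(\overline K/K)$ through which the actions on $\Omega$ and $E$ both factor. In it, choose a subgroup $H$ minimal among those whose image in $\operatorname{Gal}(f)$ is $G$. A proper subgroup of $H$ has proper image in $G$, so by (a) its index in $H$ exceeds $g$.

Let $Z$ be the centre of $D$. Then $Z\otimes\mathbf R$ is a product of copies of $\mathbf R$ and $\mathbf C$. There are at most $g$ factors, since by (F3) they give nonzero orthogonal idempotents in $\operatorname{Mat}_g(\mathbf C)$. So $H$ preserves each factor. Each factor has at most $2\le g$ automorphisms over $\mathbf R$, so $H$ acts trivially on it. Thus $Z\subset D^H=E^H\otimes\mathbf Q$.

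Since $E$ is torsion-free, $E^H\cap2E=2E^H$. By (F2) and (b),
$$E^H/2E^H\hookrightarrow\operatorname{End}_G(V)=\mathbf F_2.$$
Hence $E^H$ has rank one and $Z=\mathbf Q$. The semisimple algebra $D$ is therefore central simple, say of dimension $d^2$. By (F3), $D\otimes\mathbf C\cong\operatorname{Mat}_d(\mathbf C)$ acts unitally on $\mathbf C^g$, so $d\mid g$.

**Step 2: the congruence.** By (F4), the characteristic polynomial of $\tau$ on $V$ is the reduction modulo 2 of
$$P(x)=\frac{(x^c-1)^e}{x-1}.$$

The Galois image in $\mathrm{GL}(T)$ is closed. Choose an element $\gamma$ of it that acts on $V$ as $\tau$. The kernel of $\mathrm{GL}(T)\to\mathrm{GL}(V)$ is a pro-2 group, and $c$ is odd. So the closure of $\langle\gamma\rangle$ is the product of a pro-2 group and a cyclic group of order dividing $c$. Let $\sigma$ be the component of $\gamma$ in the second factor. Then $\sigma^c=1$, and $\sigma$ acts on $V$ as $\tau$. Since $\sigma$ lies in the Galois image, it normalizes $E$.

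Distinct $c$-th roots of unity in $\overline{\mathbf Q}_2$ have distinct reductions, because $c$ is odd. The characteristic polynomial of $\sigma$ is therefore $P(x)$, which gives $\operatorname{tr}\sigma^i=-1$ for $0<i<c$. Lemma 1, applied to $W=T\otimes_{\mathbf Z_2}\overline{\mathbf Q}_2$, completes the proof of (1).

**Step 3: conclusion.** Suppose $d>1$, and put $d'=2g/d$. Then $d'\ge2$ and $dd'=ce-1$. By (1), one of $d,d'$ is congruent to $1$ modulo $c$ and the other to $-1$. Both exceed $1$, so
$$ce-1=dd'\ge(c+1)(c-1),$$
that is, $e\ge c$. Thus $c>e$ forces $d=1$. In that case $D=\mathbf Q$, and so $E=\mathbf Z$. ∎

## 5. Proof of the Theorem

We check (a), (b) and (c) for the groups in (M) and (L).

### 5.1. Condition (a)

Suppose that $G$ has a subgroup of index $t>1$. Since $G$ is simple, it acts faithfully on the $t$ cosets.

**Case (M).** By 2-transitivity, $n(n-1)$ divides $|G|$, which in turn divides $t!$. For $n=11,12,22$ this gives $t\ge11>g$. For $n=23,24$ it gives $t\ge23>g$.

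**Case (L).** The maps $(x,y)\mapsto(x+yu,y)$ of $\mathbf F_q^{m-1}\oplus\mathbf F_q$, for $u\in\mathbf F_q^{m-1}$, form a subgroup $U\cong\mathbf F_q^{m-1}$ of $G$. Its complex characters are $\psi\circ\lambda$, where $\psi$ is a fixed nontrivial additive character of $\mathbf F_q$ and $\lambda$ runs over the linear forms on $\mathbf F_q^{m-1}$. The group $\mathrm{SL}_{m-1}(q)$ normalizes $U$. Since $m-1\ge2$, it permutes the nontrivial characters of $U$ transitively.

The faithful permutation representation $\mathbf C^t$ contains some nontrivial character of $U$, hence all of them. It also contains the trivial character. Therefore $t\ge q^{m-1}>n/2>g$.

### 5.2. Condition (b)

For distinct $a,b\in\Omega$, let $L=L_{ab}$ be the set $\{a,b\}$ in case (M), and the projective line through $a$ and $b$ in case (L). In both cases $L\neq\Omega$ and $G$ is 2-transitive. The orbits of the pointwise stabilizer $G_{a,b}$ are the nonempty sets among
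$$\{a\},\qquad\{b\},\qquad L\setminus\{a,b\},\qquad\Omega\setminus L.$$
In case (M) this is 3-transitivity. In case (L) it holds because $G$ is transitive on ordered triples of distinct collinear points, and on ordered non-collinear triples. To see this, choose bases adapted to two such triples and rescale the last basis vector to obtain determinant one.

Let $\varphi\in\operatorname{End}_G(V)$ and write $\varphi(v_{ab})=[S]$. An element of $G_{a,b}$ fixes $[S]$. It cannot send $S$ to its complement, because it fixes $a$. So $S$ is a union of the orbits above, and after complementing we may assume $S\subset L$.

An element of $G$ interchanging $a$ and $b$ preserves $[S]$ and $L$. It therefore preserves $S$, since the complement of $S$ is not contained in $L$. So $S$ contains both or neither of $a,b$, and
$$\varphi(v_{ab})=\lambda v_{ab}+\mu[L_{ab}]$$
for some $\lambda,\mu\in\mathbf F_2$. By 2-transitivity, this formula holds for all pairs with the same $\lambda$ and $\mu$.

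In case (M), $[L_{ab}]=v_{ab}$, so $\varphi$ is scalar. In case (L), take a third point $p\in L$ and apply $\varphi$ to $v_{ab}+v_{bp}+v_{pa}=0$. This gives $3\mu[L]=0$. Since $[L]\ne0$, we have $\mu=0$, and again $\varphi$ is scalar.

### 5.3. Condition (c) and conclusion

**Mathieu groups.** Take $\tau$ of the prime order $c$ shown below. It exists because $c\mid n(n-1)$.

| $n$ | $g$ | $c$ | $e$ |
|---|---|---|---|
| 11, 12 | 5 | 11 | 1 |
| 22 | 10 | 7 | 3 |
| 23, 24 | 11 | 23 | 1 |

The cycle types in the first and last rows are forced by the degree. In $M_{22}$ a two-point stabilizer has order $960$, which is prime to $7$. So an element of order $7$ fixes at most one point, and hence has three 7-cycles. In every row $c>e$, so $E=\mathbf Z$.

**Linear groups, $n$ odd.** Identify $\Omega$ with $\mathbf F_{q^m}^{\times}/\mathbf F_q^{\times}$. Multiplication by a generator is an $n$-cycle $\rho\in\mathrm{PGL}_m(q)$, a Singer cycle. Its order $e$ modulo $\mathrm{PSL}_m(q)$ divides both $n$ and $q-1$. Then $\tau=\rho^e\in G$ consists of $e$ cycles of length $c=n/e$. Since $e^2<q^2<n$, we have $c>e$, so $E=\mathbf Z$.

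**Linear groups, $n$ even.** Here $q$ is odd and $k=m-1\ge3$ is odd. Put
$$s=\frac{q^k-1}{q-1},$$
so that $s$ is odd and $2g+1=n-1=qs$. Write $s=ch$, where $c$ is the largest divisor of $s$ prime to $q-1$.

Every prime $\ell\mid h$ is odd and divides $q-1$. For such primes, the elementary "lifting the exponent" formula for the $\ell$-adic valuation reads
$$v_\ell(q^k-1)=v_\ell(q-1)+v_\ell(k).$$
Hence $h\mid k$. In particular $c\ge s/k>1$.

Choose $z\in\mathbf F_{q^k}^{\times}$ of order $c$, and consider the $\mathbf F_q$-linear map
$$(x,y)\mapsto(zx,y)\qquad\text{on }\mathbf F_{q^k}\oplus\mathbf F_q.$$
Its determinant has order dividing both $c$ and $q-1$, so it equals $1$. The map thus defines an element $\tau\in G$. For $0<i<c$ we have $z^i\notin\mathbf F_q$, so the only point of $\Omega$ fixed by $\tau^i$ is $0\oplus\mathbf F_q$. Therefore $\tau$ has one fixed point and $e=qh$ cycles of length $c$, which proves (c).

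The inequality $c>e$ is equivalent to $s>qh^2$. It holds in each of the following cases, which therefore have $E=\mathbf Z$.

- If $k\ge5$, then $s>q^{k-1}\ge 3^{k-2}q>k^2q\ge h^2q$.
- If $k=3$ and $h=1$, then $s>q$.
- If $k=3$, $h=3$ and $q\ge9$, then $s>q^2\ge9q$.

Since $h=3$ requires $q\equiv1\pmod 3$, the only remaining case is $k=3$, $q=7$. There $c=19$, $n=400$ and $g=199$. The number $199$ is prime and congruent to $9$ modulo $19$. So (1) forces $d=1$, and again $E=\mathbf Z$.

This proves the Theorem. ∎

**Remark.** Proposition 2 also recovers the theorem of [Z1], that $E=\mathbf Z$ whenever $\operatorname{Gal}(f)\supset A_n$ and $n\ge5$. The group $A_n$ is simple of order greater than $g!$, which gives (a). It is 3-transitive, which gives (b) as in §5.2. It contains a $(2g+1)$-cycle, which gives (c) with $e=1$.

## References

Only the textbooks [M1] and [M2] are used in the proofs. The other works are cited for credit.

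- **[G]** P. Goodman, *Restrictions on endomorphism rings of jacobians and their minimal fields of definition*, Trans. Amer. Math. Soc. 374 (2021).
- **[LS]** V. Landazuri and G. M. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974), 418–443.
- **[M1]** D. Mumford, *Abelian Varieties*, 2nd ed., Oxford University Press, 1974.
- **[M2]** D. Mumford, *Tata Lectures on Theta II*, Birkhäuser, 1984.
- **[Z1]** Yu. G. Zarhin, *Hyperelliptic jacobians without complex multiplication*, Math. Res. Lett. 7 (2000), 123–132.
- **[Z2]** Yu. G. Zarhin, *Hyperelliptic jacobians and modular representations*, in *Moduli of Abelian Varieties*, Progr. Math. 195, Birkhäuser, 2001, 473–490.
- **[Z3]** Yu. G. Zarhin, *Very simple 2-adic representations and hyperelliptic jacobians*, Moscow Math. J. 2 (2002); arXiv:math/0109014.
- **[Z4]** Yu. G. Zarhin, *Hyperelliptic jacobians without complex multiplication, doubly transitive permutation groups and projective representations*, arXiv, January 2002.
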